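\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{A Short Proof of the Inhomogeneous Hall's Ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

For an irrational number $\alpha$ and a real number $\beta$, the one-sided and
two-sided approximation constants are
\begin{equation*}
\mathcal M_+(\alpha,\beta)=\liminf_{q\to\infty}q\|q\alpha-\beta\|,
\qquad
\mathcal M(\alpha,\beta)=\liminf_{|q|\to\infty}|q|\,\|q\alpha-\beta\|,
\end{equation*}
where $q$ is an integer and $\|\cdot\|$ is the distance to $\mathbf Z$.
Letting $\beta$ vary gives the two \emph{inhomogeneous spectra} of $\alpha$:
\begin{equation*}
\mathcal S_+(\alpha)=\{\mathcal M_+(\alpha,\beta):\beta>0\},
\qquad
\mathcal S(\alpha)=\{\mathcal M(\alpha,\beta):\beta>0\}.
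\end{equation*}

Hall \cite{Hall} proved that the homogeneous constants
$\mathcal M_+(\alpha,0)$ take all sufficiently small non-negative values as
$\alpha$ varies, and an interval of this kind is now called a \emph{Hall's ray}
(see \cite{CF}). The main theorem of Crisp, Moran and Pollington
\cite[Theorem~1]{CMP} says that, for each irrational $\alpha$, there is a
$\mu_\alpha>0$ with $[0,\mu_\alpha]\subset\mathcal S_+(\alpha)$. We give a short
proof of that theorem which assumes only the first properties of continued
fractions. The proof also shows that $\mu_\alpha$ can be taken independent of
$\alpha$.

\begin{thm}\label{thm:main}
Let $\mu=2^{-80}$. For every irrational $\alpha$ and every $c\in[0,\mu]$ there is
a $\beta\in(0,1)$, not in $\mathbf Z+\alpha\mathbf Z$, such that
\begin{equation*}
\mathcal M_+(\alpha,\beta)=\mathcal M(\alpha,\beta)=c.
\end{equation*}
In particular, both $\mathcal S_+(\alpha)$ and $\mathcal S(\alpha)$ contain
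$[0,\mu]$.
\end{thm}

No attempt has been made to optimise $\mu$.

\subsection{History}

Khintchine \cite{Kh} showed that every $\alpha$ admits a $\beta$ for which
$\mathcal M(\alpha,\beta)$ exceeds a positive absolute constant. The standard
route to this result has two steps. Nested intervals give a $\beta$ whose
products with the terms of a lacunary sequence stay away from the integers, and
a transference identity turns this into a lower bound for
$|q|\,\|q\alpha-\beta\|$. The first step was developed by Pollington \cite{Po}
and de Mathan \cite{dM}. For the second, see Cassels \cite[Chapter~V]{Ca} and
Bugeaud and Laurent \cite{BL}.

Rays were first found for special $\alpha$. As recounted in \cite{CMP}, Fukasawa
\cite{Fu} and Barnes \cite{Ba} treated numbers whose partial quotients tend to
infinity. Cusick, Moran and Pollington \cite{CuMP} treated the golden ratio by
Hall's sum-set method, and Pinner and Wolczuk \cite{PW} found the asymptotic
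length of the two-sided ray for quadratics with a period-one negative continued
fraction.

The only proof for all irrationals that we know of is the one in \cite{CMP}, and
it has two cases. For bounded partial quotients, $\beta$ is expanded in digits
attached to the negative continued fraction of $\alpha$. Two Cantor sets are
defined by restricting the digits, their gaps are estimated, and Hall's theorem
shows that their product contains an interval. A chain of such intervals forms
a ray, whose length depends on the bound for the partial quotients. For unbounded
partial quotients a second expansion and a different argument are used. In that
case \cite[Theorem~4]{CMP} also states that the whole of $\mathcal S_+(\alpha)$
is an interval, a separate assertion that we do not address.

We keep two ideas from \cite{CuMP,CMP}: the desired value is written as a product
of two factors, each subject to its own restrictions, and it is then reproduced
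at a sparse sequence of scales. We carry them out with the tools used for
Khintchine's theorem. Lemma~\ref{lem:point} is the lacunary argument, run for both
factors at once along the hyperbola $xy=c$, and Lemma~\ref{lem:transfer} is the
transference step. A related plan, selecting a point of a level set by means of
dual vectors, is used by Wei and Yang \cite{WY} for the homogeneous spectra in
higher dimensions, where the two-dimensional ray is due to Cheung, Wang and Zhang
\cite{CWZ}.

Two observations make these tools sufficient. First, transference can be made to
give the exact minimum of $|st|$ over the points $(s,t)$ of a translated lattice,
whatever the size of the partial quotients (Section~\ref{sec:min}). Second,
these translates can be joined with no matching condition at the joins
(Section~\ref{sec:ray}). We therefore need no digit expansion of $\beta$, no
theorem on sums of Cantor sets, and no distinction between bounded and unbounded
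partial quotients.

\section{The continued fraction and the lattice of $\alpha$}

This section fixes notation and lists the standard facts that we use; see
\cite{Ca} or \cite{RS}. Let $p_n/q_n$ $(n\ge0)$ be the convergents of the regular
continued fraction of $\alpha$, and let $p_{-1}=1$, $q_{-1}=0$. Put
\begin{equation*}
\Lambda=\{(q,q\alpha-p):p,q\in\mathbf Z\},\qquad
D_n=q_n\alpha-p_n,\qquad e_n=(q_n,D_n).
\end{equation*}
Any two consecutive vectors $e_n$ form a basis of the lattice $\Lambda$. The $q_n$
are non-decreasing, with $q_0=1$, and the $|D_n|$ are positive and decreasing.
For all $n\ge-1$,
\begin{gather}
q_{n+2}\ge2q_n,\qquad |D_{n+2}|\le\tfrac12|D_n|,\label{eq:lac}\\
\tfrac12\le q_{n+1}|D_n|\le1.\label{eq:size}
\end{gather}

For a point $z=(s,t)$ of the plane write
\begin{equation*}
L_n(z)=\det(z,e_n)=sD_n-tq_n.
\end{equation*}
Since $\Lambda$ has covolume $1$, the linear form $L_n$ takes integer values on
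$\Lambda$.

A \emph{grid} is a translate of $\Lambda$. Given $n\ge0$, any two grids differ by
a vector $ae_{n-1}+be_n$ with $|a|,|b|\le\frac12$. By \eqref{eq:size}, any two
grids $\Gamma$ and $\Gamma'$ are therefore related by
\begin{equation}\label{eq:cover}
\Gamma'=\Gamma+(\sigma,\tau),\qquad\text{with}\quad
|\sigma|\le q_n,\quad|\tau|\le1/q_n.
\end{equation}

Throughout, $\delta=2^{-18}$ and $\mu=2^{-80}$.

\section{The choice of a point on the hyperbola $xy=c$}

We look for a factorisation $c=xy$ in which $x$ behaves well with respect to the
$D_n$, and $y$ with respect to the $q_n$. By \eqref{eq:lac} there are only
boundedly many requirements at each scale, so one sequence of nested intervals
can satisfy them all.

\begin{lem}\label{lem:point}
Let $c>0$ and $x_0>0$. There is a point $w=(x,y)$, with $xy=c$ and
$x_0\le x\le2x_0$, such that each of the numbers
\begin{equation*}
x|D_n|,\qquad yq_n\qquad(n\ge-1)
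\end{equation*}
is either less than $\frac14$ or at distance at least $4\delta$ from $\mathbf Z$.
\end{lem}

\begin{proof}
Put $x=x_0u$ and $y=c/(x_0u)$, where $1\le u\le2$. The numbers in question become
functions of $u$ of two kinds: $f(u)=\lambda u$ with $\lambda=x_0|D_n|$, and
$f(u)=\lambda/u$ with $\lambda=cq_n/x_0$. Those with $\lambda\le2^{-7}$ stay below
$\frac14$ and can be ignored. Each of the others is monotonic, satisfies
$\lambda/4\le|f'|\le\lambda$, and has a \emph{level} $i\ge0$ defined by
\begin{equation*}
2^{6i-7}<\lambda\le2^{6i-1}.
\end{equation*}
By \eqref{eq:lac}, at most two functions of each kind have $\lambda$ in a given
interval $(a,2a]$. So there are at most $24$ functions of each level.

We construct closed intervals $[1,2]=I_0\supset I_1\supset\cdots$, with $I_i$ of
length $2^{-6i}$, such that $\|f(u)\|\ge4\delta$ whenever $f$ has level $i$ and
$u\in I_{i+1}$. Given $I_i$, cut it into $64$ equal closed pieces. If $f$ has
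level $i$ then $f(I_i)$ has length at most $\frac12$, so it comes within
$4\delta$ of at most one integer. Hence $\{u\in I_i:\|f(u)\|<4\delta\}$ is an
interval, possibly empty, of length at most
\begin{equation*}
\frac{8\delta}{\lambda/4}<2^{-6i-6},
\end{equation*}
and it meets at most two pieces. In all, at most $48$ pieces are excluded, and we
take $I_{i+1}$ to be any other piece. The point $u$ common to all the $I_i$ gives
the required $w$.
\end{proof}

\section{Calculation of the minimum of a grid via transference}
\label{sec:min}

We next show that, for suitable $x_0$, the point $w$ just constructed minimises
$|st|$ on the grid $w+\Lambda$. We also locate all points of this grid at which
$|st|$ is below a fixed threshold.

\begin{defn}
A point $(s,t)$ is \emph{small} if $|st|\le\delta^2$.
\end{defn}

\begin{lem}\label{lem:transfer}
Let $0<c\le\mu$ and let $w=(x,y)$ be as in Lemma~\ref{lem:point}. Suppose that
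$z=(s,t)\in w+\Lambda$ and $n\ge-1$ satisfy $|sD_n|\le\delta$ and
$|t|q_n\le\delta$. Then
\begin{equation}\label{eq:central}
x|D_n|<\tfrac14,\qquad yq_n<\tfrac14,\qquad L_n(z-w)=0.
\end{equation}
\end{lem}

\begin{proof}
As $L_n(z-w)$ is an integer and $|L_n(z)|\le2\delta$, we have
$\|L_n(w)\|\le2\delta$. By \eqref{eq:size}, the product of $x|D_n|$ and $yq_n$ is
at most $c$. If one of them were at least $\frac14$, the other would be at most
$4c$, and Lemma~\ref{lem:point} would give
\begin{equation*}
\|L_n(w)\|=\|xD_n-yq_n\|\ge4\delta-4c>2\delta.
\end{equation*}
So both are less than $\frac14$. The integer $L_n(z-w)$ then has absolute value
less than $\frac12+2\delta$, and must vanish.
\end{proof}

\begin{thm}\label{thm:grid}
Let $0<c\le\mu$ and $X>0$. There are a point $w=(x,y)$, with $x>0$ and $xy=c$,
and a number $Y$ such that every small point $(s,t)$ of $w+\Lambda$ satisfies
\begin{equation*}
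X\le|s|\le Y\qquad\text{and}\qquad|st|\ge c.
\end{equation*}
\end{thm}

\begin{proof}
Choose $m\ge0$ with $\delta q_m\ge X$, and then $N\ge0$ with
$\sqrt c\,q_N|D_m|\ge\frac14$. Take $w$ from Lemma~\ref{lem:point} with
$x_0=\sqrt c\,q_N$. Choose $m'$ with $yq_{m'}\ge\frac14$, and put
$Y=\delta/|D_{m'}|$.

Let $z=(s,t)$ be a small point of $w+\Lambda$, and let $n\ge-1$ be the least index
with $|sD_n|\le\delta$. Then
\begin{equation}\label{eq:s}
|s|\ge\delta q_n.
\end{equation}
This is trivial if $n=-1$, and otherwise follows from
$\delta<|sD_{n-1}|\le|s|/q_n$. Hence $|t|q_n\le|st|/\delta\le\delta$, and
Lemma~\ref{lem:transfer} gives \eqref{eq:central}. Since $x|D_m|\ge\frac14$ and
$yq_{m'}\ge\frac14$, the inequalities in \eqref{eq:central} force $m<n<m'$.
Therefore
\begin{equation*}
X\le\delta q_n\le|s|\le\delta/|D_n|\le Y.
\end{equation*}

We now prove $|st|\ge c$. If $|t|q_{n+1}\le\delta$ then
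Lemma~\ref{lem:transfer} applies to $n+1$ as well. In that case $z-w$ is parallel
to both $e_n$ and $e_{n+1}$, so $z=w$ and $st=c$. We may thus assume that
\begin{equation}\label{eq:t}
|t|>\delta/q_{n+1}\ge\delta|D_n|.
\end{equation}
Rescale the axes so that $e_n$ becomes $(1,1)$, by putting
\begin{equation*}
s'=\frac s{q_n},\qquad t'=\frac t{D_n},\qquad
x'=\frac x{q_n},\qquad y'=\frac y{D_n}.
\end{equation*}
Then $|s'|,|t'|\ge\delta$ by \eqref{eq:s} and \eqref{eq:t}, and the equation
$L_n(z-w)=0$ reads $x'-y'=s'-t'$. If $n\ge N$ then
$x\le2\sqrt c\,q_N\le2\sqrt c\,q_n$. If $n<N$ then, by \eqref{eq:size},
$y\le\sqrt c/q_N\le2\sqrt c\,|D_n|$. In either case
\begin{equation*}
\min(|x'|,|y'|)\le2\sqrt c\le\delta/3\le\tfrac13\min(|s'|,|t'|),
\end{equation*}
and consequently
\begin{equation*}
\max(|x'|,|y'|)\le\delta/3+|s'-t'|\le3\max(|s'|,|t'|).
\end{equation*}
Multiplying these bounds gives $|x'y'|\le|s't'|$, that is, $c\le|st|$.
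\end{proof}

\section{The construction of Hall's ray}
\label{sec:ray}

It remains to join a sequence of the grids of Theorem~\ref{thm:grid} into a single
grid $\Gamma$, using \eqref{eq:cover}. A point of $\Gamma$ whose coordinates have
product less than $\mu$ in absolute value will correspond to a point of one of
the original grids with product $O(\sqrt\mu)$. That point is small, so it lies
far from the joins, and its product is almost unchanged by them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=\sqrt\mu=\delta^2/16$. For $k\ge1$ let $c_k=c$ if $c>0$, and
$c_k=\mu/k$ if $c=0$.

Start with $\Gamma_0=\Lambda$ and $H_0=q_0=1$. Given $H_{k-1}$, apply
Theorem~\ref{thm:grid} to $c_k$ and $X=kH_{k-1}$, obtaining a point $w_k$ and a
number $Y_k$. Let $\Gamma_k=w_k+\Lambda$, and choose $H_k$ among the denominators
$q_n$ so that
\begin{equation*}
H_k\ge H_{k-1}/\theta\qquad\text{and}\qquad H_k\ge kY_k/c_k.
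\end{equation*}
Then every small point $(s,t)$ of $\Gamma_k$ $(k\ge1)$ satisfies
\begin{equation}\label{eq:small}
|st|\ge c_k,\qquad|s|\ge kH_{k-1},\qquad|t|\ge c_k/Y_k\ge k/H_k.
\end{equation}

By \eqref{eq:cover}, for each $k\ge0$ we can write
$\Gamma_{k+1}=\Gamma_k+(\sigma_k,\tau_k)$ with $|\sigma_k|\le H_k$ and
$|\tau_k|\le1/H_k$. Define $\beta\in[0,1)$ by
$\beta\equiv-\sum_{k\ge0}\tau_k\pmod1$, and put
\begin{equation*}
\Gamma=\Lambda-(0,\beta)=\{(q,q\alpha-p-\beta):p,q\in\mathbf Z\}.
\end{equation*}
Since $(0,1)\in\Lambda$, we have, for every $k\ge1$,
\begin{equation*}
\Gamma=\Gamma_k+\Bigl(-\sum_{i<k}\sigma_i,\ \sum_{i\ge k}\tau_i\Bigr).
\end{equation*}
This translation pairs the points $(q,r)$ of $\Gamma$ with the points $(s,t)$ of
$\Gamma_k$, in such a way that
\begin{equation}\label{eq:pair}
|q-s|\le2H_{k-1},\qquad|r-t|\le2/H_k.
\end{equation}
If $(s,t)$ is small and $k\ge3$, then \eqref{eq:small} and \eqref{eq:pair} give
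\begin{equation}\label{eq:ratio}
(1-2/k)^2|st|\le|qr|\le(1+2/k)^2|st|.
\end{equation}

For the upper bound, take $(s,t)=w_k$, which is small and has $s>0$. Its partner
$(q,r)$ satisfies $q\ge(k-2)H_{k-1}$ and
$q\|q\alpha-\beta\|\le|qr|\le(1+2/k)^2c_k$. Letting $k\to\infty$ shows that
$\mathcal M_+(\alpha,\beta)\le c$.

For the lower bound, let $(q,r)\in\Gamma$ with $|q|$ large. If $|qr|\ge\mu$ then
$|qr|\ge c$, so suppose that $|qr|<\mu=\theta^2$. Define $k$ by
\begin{equation*}
\theta H_{k-1}\le|q|<\theta H_k.
\end{equation*}
Then $|r|<\theta/H_{k-1}$, and by \eqref{eq:pair} the partner of $(q,r)$ in
$\Gamma_k$ satisfies
\begin{equation*}
|st|\le(|q|+2H_{k-1})\Bigl(|r|+\frac2{H_k}\Bigr)
\le\theta^2+2\theta+2\theta+4\theta<\delta^2.
\end{equation*}
It is therefore small, and \eqref{eq:small} and \eqref{eq:ratio} give
$|qr|\ge(1-2/k)^2c_k$. Since $k\to\infty$ with $|q|$, we conclude that
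\begin{equation*}
c\le\mathcal M(\alpha,\beta)\le\mathcal M_+(\alpha,\beta)\le c.
\end{equation*}

Finally, if $\beta$ were in $\mathbf Z+\alpha\mathbf Z$ then $\Gamma$ would contain
a point $(q,0)$. For large $k$ its partner in $\Gamma_k$ would have
$|s|\le3H_{k-1}$ and $|t|\le2/H_k$. This partner would be small, as
$|st|\le6\theta$, and would contradict \eqref{eq:small}. So
$\beta\notin\mathbf Z+\alpha\mathbf Z$, and in particular $0<\beta<1$.
\end{proof}

\end{document}
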